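\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\e{\varepsilon}
\def\O{\Omega}
\def\o{\omega}
\def\R{\mathbb{R}}
\def\SN{S^{N-1}}
\def\Sw{\Sigma_\omega}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\Var{\operatorname{Var}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoA}{Theorem A}
\numberwithin{equation}{section}

\begin{document}

\title[Saint-Venant cones]{Saint-Venant cones and\\ symmetrization without the isoperimetric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cones in which spherical sectors minimize the torsional energy at fixed volume. We prove that this property is equivalent to Talenti's comparison of concentrations, and also to a rearrangement principle. By itself it gives the sharp Sobolev, Gagliardo--Nirenberg, logarithmic Sobolev and Moser--Trudinger inequalities. We then show that it follows from a Poincar\'e type inequality on the cross section of the cone. This condition has an optimal threshold and is also necessary up to a dimensional factor. Finally we construct, close to any convex cone, smooth cones which have the property although their isoperimetric constant is arbitrarily small.
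\end{abstract}
\maketitle

\section{Introduction}

This paper is about the cones in which spherical sectors are the minimal solutions of the partially overdetermined problem of Pacella and Tralli \cite{PT1,PT2}, and about the role of the isoperimetric inequality in this question.

Given a domain $\o\subset\SN$, $N\geq3$, we put $\Sw=\{r\theta: r>0,\ \theta\in\o\}$. No regularity of $\o$ is assumed. The spherical sectors are the sets $S_{\o,R}=\Sw\cap B_R$, and $\o_N=|S_{\o,1}|$. For a set $\O\subset\Sw$ of finite measure, $S_\o(\O)$ is the sector with the same measure, and $W^{1,p}_0(\O;\Sw)$ consists of the functions in $W^{1,p}(\Sw)$ which vanish a.e.\ outside $\O$. The torsional energy of $\O$ is
$$\mathcal T_\o(\O)=\inf\Big\{\frac12\int|\nabla u|^2-\int u\ :\ u\in W^{1,2}_0(\O;\Sw)\Big\}.$$
By \cite[Proposition 4.3]{PT2}, a sufficiently regular domain is stationary for $\mathcal T_\o$ at fixed volume exactly when one can solve
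\begin{equation}\label{over}
\begin{cases}-\Delta u=1&\mbox{in }\O,\\
u=0,\quad \partial_\nu u=-c&\mbox{on }\partial\O\cap\Sw,\\
\partial_\nu u=0&\mbox{on }\partial\O\cap\partial\Sw.\end{cases}
\end{equation}
We call $\Sw$ a \emph{Saint-Venant cone} if $\mathcal T_\o(\O)\geq\mathcal T_\o(S_\o(\O))$ for every $\O$. We call it a \emph{strict} Saint-Venant cone if, up to null sets, only sectors give equality. The cone is \emph{isoperimetric} if the relative perimeter satisfies
\begin{equation}\label{iso}
P_\o(E)\geq N\o_N^{1/N}|E|^{(N-1)/N}
\end{equation}
for all $E\subset\Sw$ of finite measure, with equality only for sectors. The link between the two notions is the following.

\begin{theoA}[{\cite[Theorem 4.5]{PT2}}]
In a Lipschitz isoperimetric cone, the sector is the only minimizer of $\mathcal T_\o$ among the sector-like domains of a given volume.
\end{theoA}

The proof goes through the P\'olya--Szeg\H{o} inequality, which also gives the sharp Sobolev inequality in such cones \cite{LPT}. Convex cones are isoperimetric \cite{LP}, and so are certain almost convex ones \cite{BF}. In the other direction, sectors are not minimal when the first nontrivial Neumann eigenvalue of $\o$ satisfies $\lambda_1(\o)<N-1$, see \cite{IPW}. The same threshold appears for the Sobolev inequality \cite{CPP,CPP2} and for the first eigenvalue \cite{Af}. As far as we know, all the cones in which sectors were known to be global minimizers are isoperimetric. Our aim is to show that the converse of Theorem A is false, and that the usual sharp inequalities only need its conclusion.

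For $1<p<\infty$ let $\A_p$ be the set of the functions $0\leq u\in W^{1,p}(\Sw)$ with $|\{u>0\}|<\infty$. Put $p'=p/(p-1)$ and
$$\varrho(s)=\frac1N\Big(\frac{s}{\o_N}\Big)^{1/N},\qquad\tau_p(s)=\int_0^s\varrho^{p'}.$$
Since $\mathcal T_\o(S_\o(\O))=-\frac12\tau_2(|\O|)$, the Saint-Venant property is the case $p=2$ of
\begin{equation}\label{SV}
\int u\leq\tau_p\big(|\{u>0\}|\big)^{1/p'}\,\|\nabla u\|_p\qquad\forall u\in\A_p.
\end{equation}
We write $u^\sharp$ for the decreasing rearrangement of $|u|$, and $u^*_\o(x)=u^\sharp(\o_N|x|^N)$.

\begin{theorem}\label{th1}
For any cone $\Sw$ and any $1<p<\infty$ the following are equivalent.
\begin{itemize}
\item[(i)] The inequality \eqref{SV} holds.
\item[(ii)] For every $\O\subset\Sw$ of finite measure and every $f\in L^{p'}(\O)$, the equation $-\Delta_pu=f$ has a weak solution in $W_0^{1,p}(\O;\Sw)$, and
$$\int_0^su^\sharp\leq\int_0^sv^\sharp\qquad\mbox{for }0\leq s\leq|\O|,$$
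where $v$ is the solution in $S_\o(\O)$ with datum $f^*_\o$.
\item[(iii)] Let $u\in\A_p$, and let $\Phi$ be convex and strictly increasing on $[0,\infty)$ with $\Phi(0)=0$. Then there is a radial nonincreasing $\tilde u\in\A_p$ such that
$$|\{\tilde u>0\}|\leq|\{u>0\}|,\qquad\int|\nabla\tilde u|^p\leq\int|\nabla u|^p,\qquad\int\Phi(\tilde u)=\int\Phi(u),$$
and $\int(\Phi(\tilde u)-k)_+\geq\int(\Phi(u)-k)_+$ for all $k>0$.
\end{itemize}
If these properties hold for $p$, they hold for every larger exponent.
\end{theorem}

Consequently, in a Saint-Venant cone and for all $p\geq2$, radial functions give the best constants in the Sobolev, Gagliardo--Nirenberg, Nash, logarithmic Sobolev, Faber--Krahn and Moser--Trudinger inequalities (Corollary \ref{cor}). The theorem holds in the same way on any weighted Riemannian manifold (Remark \ref{general}).

The proof starts from the modified torsional rigidity of Kohler-Jobin \cite{KJ}, which Brasco \cite{Br} extended to all $p$; see \cite{Am} for recent work. For $\Phi(t)=t$ the function $\tilde u$ is her rearrangement, so the passage from the Saint-Venant inequality to Faber--Krahn type inequalities is implicit in \cite{KJ,Br}. What we add is (ii), the monotonicity in $p$, and the free choice of $\Phi$, which is needed for the interpolation inequalities. Property (ii) is the integral form of Talenti's theorem \cite{Ta}. In contrast, its parabolic analogue is tied to the full P\'olya--Szeg\H{o} inequality \cite{MV}.

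Next we need a way to recognize Saint-Venant cones which does not use perimeters. Let $\sigma$ and $\sigma_\o$ be the uniform probability measures on $\SN$ and on $\o$. For $0\leq w\in H^1(\o)$, $w\neq0$, we set
$$\bar w=\int w\,d\sigma_\o,\qquad\Var w=\int(w-\bar w)^2d\sigma_\o,\qquad V_w=\sigma_\o(\{w>0\}).$$
Let $m(a)=\int(a+\theta_1)_+\,d\sigma(\theta)$. Then $m'(a)=\sigma(\{\theta_1>-a\})$, and we define $\beta$ on $(0,1]$ by
$$\beta(m'(a))=1-\frac{a}{m(a)},\qquad-1<a\leq1.$$
Finally, let $\Lambda(\o)\geq0$ be the largest constant such that, for all $w$ as above,
\begin{equation}\label{Lambda}
\int|\nabla w|^2d\sigma_\o\geq(N-1)\Lambda(\o)\,\D(w),\qquad\mbox{where }\D(w)=\Var w+\beta(V_w)\,\bar w^2.
\end{equation}
For $N=3$ one finds $\beta(V)=(1-V)^2/V^2$. Since $\beta(1)=0$, truncating a function and adding a constant shows that $\lambda_1(\o)\geq(N-1)\Lambda(\o)$, where $\lambda_1(\o)$ is understood as the best Poincar\'e constant. Thus $\Lambda(\o)\geq1$ is a nonlinear version of the stability condition of \cite{IPW}.

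\begin{theorem}\label{th2}
If $\Lambda(\o)\geq1$ then $\Sw$ is a Saint-Venant cone, and it is a strict one if $\Lambda(\o)>1$. Conversely, every Saint-Venant cone satisfies $\Lambda(\o)\geq c_N$, where $c_N>0$ depends only on $N$.
\end{theorem}

All smooth convex cones satisfy $\Lambda(\o)\geq1$, and the threshold $1$ cannot be lowered (Proposition \ref{convex} and Remark \ref{opt}). The analogous sufficient condition for the perimeter is the L\'evy--Gromov inequality on $\o$, see \cite{Ros,Mo}. There one symmetrizes each spherical slice, which \eqref{Lambda} does not allow. We reduce instead to a problem in one variable and solve it with a field of extremals. Baer and Figalli \cite{BF} asked for a characterization of isoperimetric cones. Theorem \ref{th2} answers the corresponding question for the torsion only up to the factor $c_N$.

\begin{theorem}\label{th3}
Let $\o_0$ be a smooth uniformly convex domain whose closure lies in an open hemisphere, and let $\delta>0$. There is a smooth domain $\o\subset\o_0$ with $|\o_0\smallsetminus\o|<\delta$ such that $\Sw$ is a strict Saint-Venant cone, while
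$$P_\o(E)<\delta\,N\o_N^{1/N}|E|^{(N-1)/N}$$
for some bounded set $E\subset\Sw$.
\end{theorem}

In these cones the minimal solutions of \eqref{over} are sectors and all the inequalities listed above hold with the radial constants, although \eqref{iso} fails by an arbitrarily large factor.

Sections \ref{s2}, \ref{s3} and \ref{s4} contain the proofs of Theorems \ref{th1}, \ref{th2} and \ref{th3}, in this order.

\section{Saint-Venant cones and symmetrization}\label{s2}

We first record some standard formulas. A radial nonincreasing $u\in\A_p$ satisfies
\begin{equation}\label{rad}
\int|\nabla u|^p=\int_0^\infty\Big(\frac{s}{\varrho(s)}\Big)^p|(u^\sharp)'|^p\,ds,\qquad\int u=\int_0^\infty s\,|(u^\sharp)'|\,ds.
\end{equation}
By H\"older's inequality such functions satisfy \eqref{SV} in every cone. With $F(z)=\frac1z\int_0^zf^\sharp$, the solution $v$ in (ii) is given by $v^\sharp(s)=\int_s^{|\O|}z^{-1}F^{1/(p-1)}d\tau_p(z)$. Hence
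\begin{equation}\label{v}
\int_0^sv^\sharp=\int_0^{|\O|}\min\Big\{1,\frac sz\Big\}F(z)^{\frac1{p-1}}\,d\tau_p(z).
\end{equation}

Now let $u\in\A_p$, $u\neq0$, be arbitrary. Put $L=\operatorname{ess\,sup}u$ and $\mu(t)=|\{u>t\}|$. The gradient of $u$ vanishes a.e.\ on the preimage of any null set \cite[Theorem 6.19]{LL}. So there is $0\leq e\in L^1(0,L)$ with
$$\int g(u)|\nabla u|^p=\int_0^Lg(t)e(t)\,dt\qquad\mbox{for all Borel }g\geq0.$$
On $(0,L)$ we define $\kappa=\mu\,(\mu/e)^{1/(p-1)}\in(0,\infty]$. The integral of $\kappa$ is the modified torsional rigidity of \cite{KJ,Br}.

\begin{lemma}\label{key}
Assume \eqref{SV}. The formula $\tau_p(\tilde\mu(t))=\int_t^L\kappa$ defines a locally absolutely continuous function $\tilde\mu$ on $[0,L)$ which decreases to $0$, has $\tilde\mu'<0$ a.e., and satisfies $\tilde\mu\leq\mu$. Moreover, for every nonincreasing $k\geq0$,
\begin{equation}\label{hardy}
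\int_0^Lk(\mu)\,\kappa\,dt\leq\int_0^{\mu(0)}k\,d\tau_p.
\end{equation}
\end{lemma}
\begin{proof}
Fix $t$ and $n$. Let $G$ be the Lipschitz function with $G(0)=0$ and $G'=\min\{n,(\mu/e)^{1/(p-1)}\}\,1_{(t,L)}$. Then $G(u)$ vanishes outside $\{u>t\}$, and
\begin{equation}\label{test}
\int|\nabla G(u)|^p=\int_t^L(G')^pe\leq\int_t^LG'\mu=\int G(u)<\infty.
\end{equation}
So \eqref{SV} gives $\int_t^LG'\mu\leq\tau_p(\mu(t))$. Letting $n\to\infty$ we obtain $\int_t^L\kappa\leq\tau_p(\mu(t))$. This proves the claims on $\tilde\mu$, and shows that $e>0$ a.e. Finally $k(\mu)\leq k(\tilde\mu)$, and the substitution $s=\tilde\mu(t)$ gives \eqref{hardy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
{\it (i) implies (iii).} We may assume $u\neq0$. Define $\psi$ on $[0,L)$ by
\begin{equation}\label{psi}
\Phi(\psi(t))=\int_0^t\Phi'\,\frac{\mu}{\tilde\mu}.
\end{equation}
This function is continuous, increasing, and locally bi-Lipschitz on $(0,L)$. Since $\tilde\mu\leq\mu$, we have $\psi(t)\geq t$. Let $\tilde u$ be the radial function with $\tilde u^\sharp=\psi\circ\tilde\mu^{-1}$ on $(0,\tilde\mu(0))$ and $\tilde u^\sharp=0$ afterwards. This profile is locally absolutely continuous because $\tilde\mu'<0$ a.e. We have $|\{\tilde u>\psi(t)\}|=\tilde\mu(t)$, so the support does not grow. For $k\geq0$, \eqref{psi} gives
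$$\int(\Phi(\tilde u)-k)_+=\int_{\{\Phi\circ\psi>k\}}\Phi'\mu\,dt\geq\int_{\{\Phi>k\}}\Phi'\mu\,dt=\int(\Phi(u)-k)_+,$$
with equality for $k=0$. From $\varrho(\tilde\mu)^{p'}|\tilde\mu'|=\kappa$ we get $|\tilde\mu'|^{1-p}=\varrho(\tilde\mu)^pe/\mu^p$. Then \eqref{rad} yields
\begin{equation}\label{energy}
\int|\nabla\tilde u|^p=\int_0^L\Big(\frac{\psi'\tilde\mu}{\mu}\Big)^pe\,dt=\int_0^L\Big(\frac{\Phi'(t)}{\Phi'(\psi(t))}\Big)^pe\,dt\leq\int|\nabla u|^p.
\end{equation}

{\it (iii) implies (i).} Take $\Phi(t)=t$ and apply \eqref{SV} to the radial function $\tilde u$.

{\it (i) implies (ii).} Property (iii) with $\Phi(t)=t^p$ gives the Poincar\'e inequality in $W^{1,p}_0(\O;\Sw)$. Hence the weak solution $u$ exists and is unique. Let $\mu,e,\kappa$ refer to $|u|$. We test the equation with $G(|u|)\operatorname{sign}u$, where $G$ is Lipschitz and nondecreasing with $G(0)=0$:
$$\int_0^LG'e\,dt\leq\int_0^LG'(t)\int_{\{|u|>t\}}|f|\,dx\,dt\leq\int_0^LG'\mu F(\mu)\,dt.$$
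So $e\leq\mu F(\mu)$ a.e., that is, $\mu\leq\kappa F(\mu)^{1/(p-1)}$. Therefore
$$\int_0^su^\sharp=\int_0^L\min\{\mu,s\}\,dt\leq\int_0^L\min\Big\{1,\frac s\mu\Big\}F(\mu)^{\frac1{p-1}}\kappa\,dt.$$
Since $F$ is nonincreasing, we conclude by \eqref{hardy} and \eqref{v}.

{\it (ii) implies (i).} Given $w\in\A_p$, take $\O=\{w>0\}$ and $f=1$. Then $\|\nabla u\|_p^p=\int u\leq\tau_p(|\O|)$ by \eqref{v}. Testing the equation with $w$ gives $\int w\leq\|\nabla u\|_p^{p-1}\|\nabla w\|_p$, and \eqref{SV} follows.

{\it Larger exponents.} Assume \eqref{SV}, and let $q>p$, $u\in\A_q\subset\A_p$ and $s=\mu(0)$. The function $k=\varrho^{q'-p'}$ is decreasing, and $\mu=\kappa^{1/p'}e^{1/p}$. H\"older's inequality and \eqref{hardy} give
$$\int u\leq\Big(\int_0^Lk(\mu)\kappa\Big)^{\frac1{p'}}\Big(\int_0^Lk(\mu)^{1-p}e\Big)^{\frac1p}\leq\tau_q(s)^{\frac1{p'}}\Big(\int k(\mu(u))^{1-p}|\nabla u|^p\Big)^{\frac1p}.$$
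We have $k^{(1-p)q/(q-p)}=\varrho^{q'}$. Also $\int_{\{u>0\}}\varrho(\mu(u))^{q'}\leq\tau_q(s)$, because $\mu(u^\sharp(z))\leq z$. By H\"older's inequality the last factor above is at most $\tau_q(s)^{1/p-1/q}\|\nabla u\|_q$. This is \eqref{SV} for the exponent $q$.
\end{proof}

\begin{corollary}\label{cor}
Let $\Sw$ be a Saint-Venant cone and $p\geq2$. Each of the following inequalities has the same best constant $C$ on $\A_p$ as on the radial nonincreasing functions in $\A_p$:
\begin{itemize}
\item[(a)] $\|u\|_r\leq C\|\nabla u\|_p^\alpha\|u\|_q^{1-\alpha}$, where $1\leq q<r<\infty$ and $0<\alpha\leq1$;
\item[(b)] $\int G(u)\leq C$ for $\|\nabla u\|_p\leq1$ and $|\{u>0\}|\leq1$, where $G\geq0$ is convex and $G(0)=0$;
\item[(c)] $\int u^p\log u^p\leq\frac Np\log\big(C\int|\nabla u|^p\big)$ for $\|u\|_p=1$.
\end{itemize}
In a strict Saint-Venant cone, all the extremals of the Sobolev inequality $\|u\|_{2^*}\leq C\|\nabla u\|_2$, $2^*=\frac{2N}{N-2}$, are radial.
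\end{corollary}
\begin{proof}
By (iii), $\int G(\Phi(\tilde u))\geq\int G(\Phi(u))$ for every $G$ as in (b). For (a) take $\Phi(t)=t^q$ and $G(t)=t^{r/q}$. For (b) take $\Phi(t)=t$. For (c) take $\Phi(t)=t^p$ and $G(t)=t\log(1+t/\e)$, add $\log\e$ to both sides, and let $\e\to0$.

Let $u$ be a Sobolev extremal. We may assume $u\geq0$, since $|u|$ is also an extremal and radial extremals never vanish. The functions $\mu,e,\tilde\mu$ are still defined on $(0,L)$, and those of $(u-\e)_+\in\A_2$ are their translates. Suppose that $\tilde\mu<\mu$ on a set of positive measure, and apply (iii) to $(u-\e)_+$ with $\Phi(t)=t^{2^*}$. By \eqref{psi} and \eqref{energy}, the energy drops by an amount which stays away from $0$ as $\e\to0$. This contradicts extremality. So $\tilde\mu=\mu$ a.e., and the test functions in \eqref{test} show that almost every set $\{u>t\}$ minimizes $\mathcal T_\o$ for its volume. These sets are therefore sectors.
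\end{proof}

\begin{remark}\label{general}
The cone structure was used only to describe $v$ and $\tilde u$. Theorem \ref{th1} holds with the same proof on any Riemannian manifold with a positive continuous density, for any real numbers $N>1$ and $\o_N>0$ in the definition of $\varrho$. The functions $v$ and $\tilde u$ then live on the half-line with measure $N\o_Nr^{N-1}dr$, and (a), (b), (c) hold with the constants of this model.
\end{remark}

\section{A criterion on the cross section}\label{s3}

From now on $p=2$. We write $d=N-1$ and $\Psi=d(\beta-1)$.

\begin{lemma}\label{beta}
The function $\beta$ is convex and decreasing. It satisfies $\beta(1)=\beta'(1)=0$, $\beta(V)\leq C_NV^{-1-2/d}$, and
\begin{equation}\label{dPsi}
\Psi'(m'(a))=-\frac{1-a^2}{m(a)^2}.
\end{equation}
Moreover $\Lambda(\SN)=1$, and on $\SN$ the functions $w_a=(a+\theta_1)_+$, $|a|<1$, give equality in \eqref{Lambda}.
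\end{lemma}
\begin{proof}
Let $C_a=\{\theta_1>-a\}$. As $m''$ is a multiple of $(1-a^2)^{(d-2)/2}$, we have
$$m-am'=\int_{C_a}\theta_1\,d\sigma=\frac{1-a^2}{d}\,m'',$$
which gives \eqref{dPsi}. The derivative in $a$ of the right-hand side of \eqref{dPsi} is
$$\frac{2}{m^3}\big(am+(1-a^2)m'\big)=\frac2{m^3}\int_{C_a}(1+a\theta_1)\,d\sigma>0,$$
so $\beta$ is convex. As $a\to-1$, $m'$ has order $(1+a)^{d/2}$ and $m$ has order $(1+a)^{1+d/2}$. This gives the upper bound.

Let $Q(w)=\int(|\nabla w|^2-dw^2)\,d\sigma$. We must show that $Q(w)\geq\Psi(V_w)\bar w^2$. For $V_w=1$ this is the Poincar\'e inequality on the sphere. Otherwise, by symmetrization, we may assume that $w\in H^1_0(C_a)$ with $m'(a)=V_w$. In $C_a$ we have $-\Delta w_a-dw_a=-da$. Hence $Q(w_a)=-d\,a\,m(a)=\Psi(V_w)m(a)^2$, and $w_a$ is $Q$-orthogonal to every $z\in H^1_0(C_a)$ with zero mean. Such $z$ satisfy $Q(z)\geq0$. Writing $w=\bar w\,w_a/m(a)+z$, we conclude.
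\end{proof}

We will also use the elementary bound
\begin{equation}\label{var}
(1-V_w)\,\bar w^2\leq\Var w,
\end{equation}
obtained by integrating $(w-\bar w)^2$ over $\{w=0\}$.

The next lemma is the main step. Following the classical method of Weierstrass, we build a calibration from a field of extremals. The extremals are the torsion functions of the balls of $\R^N$ which are not centered at the origin.

\begin{lemma}\label{field}
On the set $\mathcal U=\{(r,M,v): r>0,\ M>0,\ 0<v<r^N/N\}$ there is a $C^1$ function $J$ such that, for all $\xi\in\R$ and $V\in(0,1]$,
\begin{equation}\label{HJ}
J_r+J_M\,\xi+J_v\,r^dV\leq r^d\Big(\frac{r^2\xi^2}{V}+\Psi(V)M^2-2NrM\Big).
\end{equation}
At each boundary point $(r,0,v)$ with $0<v<r^N/N$, the function $J$ has the limit
$$j(v)=-\frac{(Nv)^{1+2/N}}{N+2}.$$
\end{lemma}
\begin{proof}
In this proof all volumes and areas in $\R^N$ are divided by $|\SN|$.

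{\it Step I: the field.} Consider the triples $(r,s,b)$ with $r,b>0$ for which $a=\frac{2s-r^2}{2br}$ lies in $(-1,1)$. Let
$$U(x)=\Big(s+bx_1-\frac{|x|^2}2\Big)_+.$$
The set $B=\{U>0\}$ is the ball with center $be_1$ and radius $R$, where $R^2=b^2+r^2+2abr$. Its boundary meets $\partial B_r$ transversally, and $U(r\theta)=rb\,w_a(\theta)$. We put
$$M=b\,m(a),\qquad v=|B\cap B_r|,\qquad\Gamma=\partial B\cap B_r.$$
We claim that $(r,s,b)\mapsto(r,M,v)$ is a diffeomorphism onto $\mathcal U$. For a variation $\delta$ of $(s,b)$ at fixed $r$ we have $\delta U=\delta s+x_1\delta b$ on $\overline B$, and
\begin{equation}\label{deltas}
r\,\delta M=\int_{C_a}\delta U(r\theta)\,d\sigma,\qquad R\,\delta v=\int_\Gamma\delta U.
\end{equation}
Now $x_1>-ar$ on $rC_a$, while $x_1<-ar$ on $\Gamma$. So the two linear forms in \eqref{deltas} are independent, and the map is a local diffeomorphism.

For fixed $r$ and $M$ the parameters form a curve, given by $b=M/m(a)$ with $-1<a<1$. By the above, $v$ is strictly monotone along it. As $a\to1$ we have $b\to M$ and $R\to M+r$, so $v\to r^N/N$. As $a\to-1$ we have $b\to\infty$, and $v\to0$ because
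\begin{equation}\label{slab}
B\subset\Big\{x_1>-ar-\frac{r^2}{2b}\Big\}.
\end{equation}
This proves the claim.

{\it Step II: the inequality.} We define
$$J(r,M,v)=\int_{B_r}\big(|\nabla U|^2-2NU\big)-r^{d-1}\int U(r\theta)^2d\sigma.$$
In $B$ we have $\Delta U=-N$, and on $\Gamma$ the outer normal derivative of $U$ is $-R$. On $rC_a$ the quantity
$$\frac Ur-\partial_rU=ab+r=:A$$
is constant. Integrating by parts and using \eqref{deltas}, we find at fixed $r$
$$\delta J=R^2\delta v-2R\int_\Gamma\delta U-2Ar^d\int_{C_a}\delta U\,d\sigma=-R^2\delta v-2Ar^N\delta M.$$
Thus $J_v=-R^2$ and $J_M=-2Ar^N$.

Next we vary $r$ at fixed $(s,b)$. Let $V_0=m'(a)$ and $w(r,\theta)=U(r\theta)/r$, so that $r\,\partial_rw=-A$ on $C_a$. Then $\frac{dM}{dr}=-AV_0/r$ and $\frac{dv}{dr}=r^dV_0$. By the equality case in Lemma \ref{beta},
\begin{align*}
\frac{dJ}{dr}&=r^d\int\big(r^2(\partial_rw)^2+|\nabla_\theta w|^2-dw^2-2Nrw\big)d\sigma\\
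&=r^d\big(A^2V_0+\Psi(V_0)M^2-2NrM\big).
\end{align*}
The chain rule now gives
$$J_r=r^d\big((R^2-A^2)V_0+\Psi(V_0)M^2-2NrM\big).$$
By \eqref{dPsi}, $R^2-A^2=b^2(1-a^2)=-\Psi'(V_0)M^2$. Hence the right-hand side of \eqref{HJ} minus the left-hand side equals
$$r^d\Big(\frac{(r\xi+AV)^2}{V}+M^2\big(\Psi(V)-\Psi(V_0)-\Psi'(V_0)(V-V_0)\big)\Big).$$
This is nonnegative because $\Psi$ is convex.

{\it Step III: the limit.} Let $(r_k,M_k,v_k)\to(r,0,v)$ with $0<v<r^N/N$. If $b_k\to\infty$ along a subsequence, then $a_k\to-1$ and \eqref{slab} gives $v=0$, which is excluded. So let $(a,b)$ be a limit point of $(a_k,b_k)$. Then $b\,m(a)=0$. The case $b=0$ would give $B=B_r$ and $v=r^N/N$. Hence $a=-1$ and $R=|r-b|$. Since $v>0$ we must have $b<r$. Thus $B\subset B_r$ and $v=R^N/N$, and $J$ tends to $\int_B(|\nabla U|^2-2NU)=-R^{N+2}/(N+2)=j(v)$.
\end{proof}

\begin{proposition}\label{weighted}
If $\Lambda(\o)>0$, then every $u\in\A_2$ satisfies
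$$\Big(\int u\Big)^2\leq\tau_2\big(|\{u>0\}|\big)\,\mathcal E(u),\qquad\mbox{where }\ \mathcal E(u)=\int\Big((\partial_ru)^2+\frac{|\nabla_\theta u|^2}{\Lambda(\o)\,r^2}\Big).$$
\end{proposition}
\begin{proof}
By truncation and radial cut-off we may assume that $u=0$ for $r\notin(r_1,r_2)$, where $0<r_1<r_2<\infty$. Let $w=u/r$. Denote by $M(r)$ the mean of $w(r,\cdot)$, and by $V(r)$ the $\sigma_\o$-measure of its positivity set. Then $M$ is absolutely continuous. Since $\partial_rw=0$ a.e.\ on $\{w=0\}$, we have $(M')^2\leq V\int(\partial_rw)^2d\sigma_\o$. Along almost every ray, an integration by parts gives
$$\int_0^\infty r^d(\partial_ru)^2dr=\int_0^\infty r^d\big(r^2(\partial_rw)^2-dw^2\big)dr.$$
Applying \eqref{Lambda} to $w(r,\cdot)$, we obtain
\begin{equation}\label{red}
\frac1{|\o|}\Big(\mathcal E(u)-2N\int u\Big)\geq\int_{\{M>0\}}r^d\Big(\frac{r^2(M')^2}{V}+\Psi(V)M^2-2NrM\Big)dr.
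\end{equation}
For $0<\e<r_1^N/N$ let $v(r)=\e+\int_{r_1}^rt^dV(t)\,dt$. Then $0<v(r)<r^N/N$ on $[r_1,r_2]$. On a component $(r',r'')$ of $\{M>0\}$, the integrand in \eqref{red} is at least $\frac{d}{dr}J(r,M(r),v(r))$, by \eqref{HJ}. By Lemma \ref{field} its integral there is at least $j(v(r''))-j(v(r'))$. As $j\circ v$ is negative and nonincreasing, the sum over the components is at least $j(v(r_2))$.

We let $\e\to0$ and use $|\o|\,j(s/|\o|)=-N^2\tau_2(s)$. This gives
$$\mathcal E(u)-2N\int u\geq-N^2\tau_2\big(|\{u>0\}|\big).$$
It remains to replace $u$ by $tu$ and optimize in $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
If $\Lambda(\o)\geq1$, Proposition \ref{weighted} gives \eqref{SV} with $p=2$. Suppose that $\Lambda(\o)>1$ and that $\O$ is a minimizer. Its torsion function $u$ exists by Theorem \ref{th1}, and $(\int u)^2=\tau_2(|\O|)\int|\nabla u|^2$. Proposition \ref{weighted} forces $|\{u>0\}|=|\O|$ and $\nabla_\theta u=0$. So $u$ extends to a radial function on $\R^N$ which gives equality in the classical Saint-Venant inequality. Hence $\O$ is a sector.

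Conversely, let $\Sw$ be a Saint-Venant cone. All constants below depend only on $N$. Take a bounded $z\in H^1(\o)$ with zero mean, and let $\rho=1+\e z$. For $u=(1-r^2/\rho^2)_+$ the inequality \eqref{SV} reads
$$\Big(\int\rho^Nd\sigma_\o\Big)^{1-2/N}\leq\int\big(\rho^{N-2}+\rho^{N-4}|\nabla\rho|^2\big)d\sigma_\o.$$
The terms of order $\e^2$ give $\lambda_1(\o)\geq N-2$. This controls $\Var w$ in \eqref{Lambda}. By \eqref{var} and Lemma \ref{beta}, it also controls $\beta(V)\bar w^2$ when $V=V_w$ is bounded away from $0$.

For small $V$, fix a nonzero $0\leq g\in C_c^\infty(0,1)$ and let $0<h\leq1$. We apply the Sobolev inequality of Corollary \ref{cor} to $g(\frac{r-1}h)w(\theta)$. With norms taken for $\sigma_\o$, and using $\|w\|_2^2\leq V^{2/N}\|w\|_{2^*}^2$, we get
$$h^{1-2/N}\|w\|_{2^*}^2\leq C\big(h\|\nabla w\|_2^2+h^{-1}V^{2/N}\|w\|_{2^*}^2\big).$$
Choose $h=KV^{1/d}$, with $K$ so large that the last term is absorbed. This is allowed when $V\leq K^{-d}$. Since $\bar w^2\leq V^{1+2/N}\|w\|_{2^*}^2$, we find $\|\nabla w\|_2^2\geq cV^{-1-2/d}\bar w^2\geq c'\beta(V)\bar w^2$.
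\end{proof}

We close the section with the convex case. Let $\mathcal I(V)$ be the perimeter, divided by $|\SN|$, of a cap of $\sigma$-measure $V$. For $\gamma>0$ and $V_0\in(0,1]$ consider the condition
\begin{equation}\label{H}
\frac{P(E;\o)}{|\o|}\geq\gamma\,\mathcal I(\sigma_\o(E))\qquad\mbox{for all }E\subset\o\mbox{ with }\sigma_\o(E)\leq V_0.
\end{equation}
If it holds, the usual P\'olya--Szeg\H{o} argument (see \cite{BM}) compares $w$ with its symmetric rearrangement on $(\SN,\sigma)$. Lemma \ref{beta} then gives
\begin{equation}\label{PS}
\int|\nabla w|^2d\sigma_\o\geq d\gamma^2\,\D(w)\qquad\mbox{whenever }V_w\leq V_0.
\end{equation}

\begin{proposition}\label{convex}
If $\o$ is smooth and convex, then $\Lambda(\o)\geq1$. If $\o_0$ is as in Theorem \ref{th3}, then $\Lambda(\o_0)>1$.
\end{proposition}
\begin{proof}
The L\'evy--Gromov inequality for smooth convex domains \cite{BR} states that \eqref{H} holds with $\gamma=V_0=1$. This gives the first claim.

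For the second, choose a pole in $\o_0$ such that $\overline{\o_0}$ lies in the open hemisphere centered there. Let $\varphi(t)=\int_0^t\sin^{d-1}$ and $0<c<1$. Consider the map $T_c$ of the hemisphere which moves each point along its meridian, from distance $t$ to the distance $t'$ given by $\varphi(t')=c\varphi(t)$. It has constant Jacobian $c$. Its stretching factors are
$$\frac{\sin t'}{\sin t}\qquad\mbox{and}\qquad\frac{(\varphi/\varphi')(t')}{(\varphi/\varphi')(t)}.$$
Both are less than $1$ on $(0,\pi/2]$, because $\varphi/\varphi'$ is strictly increasing, and both tend to $c^{1/d}$ as $t\to0$. So $|DT_c|\leq\ell<1$. For $c$ close to $1$ the domain $T_c^{-1}(\o_0)$ is still convex. Applying the first claim to $w\circ T_c$ gives $\Lambda(\o_0)\geq\ell^{-2}$.
\end{proof}

\begin{remark}\label{opt}
For $c$ slightly larger than $1$, the map $T_c$ sends the hemisphere onto a larger cap $\o$, and $\liminf_{c\to1}\Lambda(\o)\geq1$. These caps do not span Saint-Venant cones, since small balls centered on $\partial\Sw\smallsetminus\{0\}$ cut out better sets than sectors. So the threshold $1$ in Theorem \ref{th2} is optimal.
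\end{remark}

\section{Saint-Venant cones which are not isoperimetric}\label{s4}

We insert in $\o_0$ a wall with many small gaps. The perimeter only sees the total area of the gaps, while the Dirichlet integral does not see the wall in the limit. This is the well known effect of the Neumann sieve \cite{Da}. The work lies in keeping \eqref{Lambda} at all scales.

\begin{lemma}\label{local}
Let $\o_0$ be as in Theorem \ref{th3}, and let $0<\gamma<\gamma_0:=\big(|\SN|/(2|\o_0|)\big)^{1/d}$. Let $K^1,\dots,K^n\subset\o_0$ be disjoint compact convex sets. Then there are $\eta,V_0>0$ such that \eqref{H} holds for $\o=\o_0\smallsetminus\bigcup_iL^i$ whenever each $L^i$ is a compact convex subset of the $\eta$-neighborhood of $K^i$.
\end{lemma}
\begin{proof}
By the theorem of Choe, Ghomi and Ritor\'e \cite{CGR}, a bounded set $E$ outside a closed convex set $C\subset\R^d$ satisfies
$$P(E;\R^d\smallsetminus C)\geq c_*|E|^{1-1/d},\qquad c_*=d\,\big(|B_1^d|/2\big)^{1/d}.$$
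Nonsmooth or lower dimensional compact sets $C$ are reached by approximation from outside. By the coarea formula, the $BV$ Sobolev inequality holds in $\R^d\smallsetminus C$ with the constant $c_*$.

We localize as in \cite{BM}. Given $\e>0$, cover $\overline{\o_0}$ with finitely many small balls carrying almost isometric charts. A ball centered on $\partial\o_0$ is taken with closure disjoint from all the $K^i$, and its chart flattens $\partial\o_0$. Every other ball has its closure inside $\o_0$ and meeting at most one $K^i$. Its chart is the gnomonic projection, which preserves convexity. For small $\eta$ the same incidence properties hold for the $L^i$. So in each chart $\o$ is the complement of a closed convex set.

Let $\{\chi_k\}$ be a subordinate partition of unity. If the balls are small enough, every $E\subset\o$ satisfies
$$(1-\e)c_*|E|^{1-1/d}\leq\sum_k|D(\chi_k1_E)|(\o)\leq P(E;\o)+C|E|,$$
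with $C$ independent of the $L^i$. On the other hand, $\mathcal I(V)\sim c_*(2/|\SN|)^{1/d}V^{1-1/d}$ as $V\to0$. Since $|\o|\leq|\o_0|$, the claim follows once $(1-\e)\gamma_0>\gamma$.
\end{proof}

\begin{lemma}\label{limit}
Let $\o_j\subset\o_\infty$ be domains with $|\o_\infty\smallsetminus\o_j|\to0$, and let $\Lambda(\o_\infty)>\gamma^2$. Suppose that all the $\o_j$ satisfy \eqref{H} with this $\gamma$ and the same $V_0$. Suppose also that
\begin{itemize}
\item[(M)] every sequence $z_j$ bounded in $H^1(\o_j)$ has a subsequence such that $z_j1_{\o_j}\to z$ in $L^2(\o_\infty)$, with $z\in H^1(\o_\infty)$ and $\int|\nabla z|^2\leq\liminf\int|\nabla z_j|^2$.
\end{itemize}
Then $\Lambda(\o_j)\geq\gamma^2$ for all large $j$.
\end{lemma}
\begin{proof}
Otherwise, along a subsequence there are $w_j\geq0$ with $\int|\nabla w_j|^2d\sigma_{\o_j}<d\gamma^2\D(w_j)$. By \eqref{PS}, $V_j:=V_{w_j}>V_0$. Then $\D(w_j)\leq C\Var w_j$ by \eqref{var} and Lemma \ref{beta}, and we can normalize $\Var w_j=1$. By (M) we may assume that $w_j-\bar w_j$ converges to some $z$ with $\Var z=1$. We may also assume that $\bar w_j\to l\in[0,\infty]$.

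If $l<\infty$, then $w=z+l$ is nonnegative and $V_w\leq\liminf V_j$. As $\beta$ is continuous and decreasing, $\int|\nabla w|^2d\sigma_{\o_\infty}\leq d\gamma^2\D(w)$. This contradicts $\Lambda(\o_\infty)>\gamma^2$.

If $l=\infty$, then \eqref{var} gives $V_j\to1$. Since $\beta(V)=o(1-V)$, it also gives $\beta(V_j)\bar w_j^2\to0$. Hence $\int|\nabla z|^2d\sigma_{\o_\infty}\leq d\gamma^2$, which contradicts $\lambda_1(\o_\infty)\geq d\Lambda(\o_\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
By Proposition \ref{convex} we can fix $1<\gamma_2<\gamma_1<\gamma_0$ with $\gamma_1^2<\Lambda(\o_0)$. We use gnomonic coordinates, in which $\o_0$ is a bounded convex subset of $\R^d$. Let $W$ be a hyperplane which divides $\o_0$ into two convex domains $\o^\pm$, with $0<|\o^+|/|\o_0|<(\delta/2)^N$. Let $\e>0$ be small.

{\it Step I: a wall of zero thickness.} Take a compact convex set $K\subset W\cap\o_0$ with $\mathcal H^{d-1}((W\cap\o_0)\smallsetminus K)<\e$. Identify $W$ with $\R^{d-1}$, and consider the closed cubes of side $(1-\e)/j$ centered at the points of $j^{-1}\mathbb Z^{d-1}$. Let $K_j$ be the part of $K$ which they cover. It is a finite union of disjoint compact convex sets, which we call tiles. The set $\o_j=\o_0\smallsetminus K_j$ is a domain, and for large $j$
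\begin{equation}\label{gaps}
\mathcal H^{d-1}(W\cap\o_j)\leq C\e,
\end{equation}
where $C$ depends only on $\o_0$.

By Lemma \ref{local}, $\o_0\smallsetminus K$ satisfies \eqref{H} with $\gamma_1$ and some $V_0$. Each $\o_j$ contains this set and has the same measure, so it satisfies \eqref{H} with the same constants.

We check (M) with $\o_\infty=\o_0$. A bounded sequence $z_j$ has a subsequence converging weakly in $H^1(\o^\pm)$, and strongly in $L^2$, to some $z$. The jumps $[z_j]$ of the traces on $W\cap\o_0$ converge in $L^2$ to $[z]$, and they vanish on $W\cap\o_j$. The indicator functions of $W\cap\o_j$ converge weakly$^*$ in $L^\infty(W\cap\o_0)$ to a function $\chi\geq1-(1-\e)^{d-1}>0$. So $\chi[z]=0$, and $z\in H^1(\o_0)$.

By Lemma \ref{limit} we can fix $j$ such that $\Lambda(\o_j)\geq\gamma_1^2$ and \eqref{gaps} holds.

{\it Step II: smoothing.} Enclose each tile in a sequence of smooth convex bodies converging to it, and let $\o_k'$ be $\o_0$ minus the $k$-th bodies. For large $k$ this is a smooth domain contained in $\o_j$. By Lemma \ref{local} these domains satisfy \eqref{H} with $\gamma_2$ and a common $V_0$.

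We check (M) with $\o_\infty=\o_j$. Let $z_k$ be bounded in $H^1(\o_k')$. Every compact subset of $\o_j$ lies in $\o_k'$ for large $k$. So a subsequence converges in $L^2_{loc}(\o_j)$ to some $z\in H^1(\o_j)$, with the required semicontinuity. For a fixed large $t$, the support of $y_k=(|z_k|-t)_+$ has normalized measure at most $V_0$. Then \eqref{H} and the coarea formula give $\|y_k^2\|_{d/(d-1)}\leq C\|\nabla y_k^2\|_1\leq C'$. Thus the functions $z_k^2$ are uniformly integrable, and the convergence holds in $L^2(\o_j)$.

By Lemma \ref{limit}, for large $k$ the domain $\o=\o_k'$ has $\Lambda(\o)\geq\gamma_2^2>1$. By Theorem \ref{th2}, $\Sw$ is a strict Saint-Venant cone. For large $k$ we also have $|\o_0\smallsetminus\o|<\delta$.

{\it Step III: the perimeter.} Let $E=\{r\theta:0<r<1,\ \theta\in\o\cap\o^+\}$ and $q=\sigma_\o(\o\cap\o^+)$. Then $|E|=q\o_N$, and $P_\o(E)\leq Nq\o_N+C\e$ by \eqref{gaps}. Hence
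$$\frac{P_\o(E)}{N\o_N^{1/N}|E|^{(N-1)/N}}\leq q^{1/N}+\frac{C\e}{|\o|\,q^{(N-1)/N}}.$$
As $k\to\infty$ we have $|\o|\to|\o_0|$ and $q\to|\o^+|/|\o_0|$, and these limits do not depend on $\e$. So the right-hand side is less than $\delta$ if $\e$ was chosen small and $k$ is large.
\end{proof}

\end{document}
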